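\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\Edb}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Absolutely dilatable Schur multipliers]
{A short proof of the characterization of absolutely dilatable Schur multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Let $(\Omega,\mu)$ be a separable $\sigma$-finite measure space. Duquet and Le Merdy
proved that $\phi\in L^\infty(\Omega^2)$ defines a Schur multiplier on $B(L^2(\Omega))$
with a separable absolute dilation if and only if $\phi(s,t)=\tau_N(d(s)^*d(t))$ almost
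everywhere, where $d$ is a $w^*$-measurable function with unitary values in a normalized
tracial von Neumann algebra $(N,\tau_N)$ with a separable predual. We give a short proof
of this theorem. We obtain $d$ from the dilation as the sum of an explicit orthogonal
series, and Parseval's identity shows that its values are unitaries. The same argument
proves that this formula characterizes absolutely dilatable Schur multipliers on every
$\sigma$-finite measure space.
\end{abstract}

\section{Introduction}

By Akcoglu's theorem (see \cite{AS}), a positive contraction on a classical
$L^p$-space, $1<p<\infty$, can be dilated to an invertible isometry on a larger
$L^p$-space. The corresponding statement for non-commutative $L^p$-spaces is false
\cite{JLM}, so dilations have to be constructed for one class of operators at a time.
A convenient method is to dilate an operator on a von Neumann algebra to a trace
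preserving automorphism of a larger algebra, since this settles all values of $p$ at
once. Such a dilation is called absolute (see Definition \ref{Dil}). This notion
adapts K\"ummerer's Markov dilations \cite{Ku} to semi-finite traces. For finite traces,
its existence is equivalent to factorizability in the sense of \cite{AD}, by
\cite[Theorem 4.4]{HM}.

We consider Schur multipliers $T_\phi$ on $B(L^2(\Omega))$, where $(\Omega,\mu)$ is a
$\sigma$-finite measure space. Those which are unital and positive and have a real symbol
are absolutely dilatable, see \cite{Ric, Arh} for the discrete case and \cite{Du} for the
general one. When $\Omega$ is finite, Haagerup and Musat \cite[Proposition 2.8]{HM}
showed that the factorizable Schur multipliers are given by the Gram matrices
$[\tau_N(d_i^*d_j)]$ of families of unitaries. Duquet and Le Merdy
\cite[Theorem 1.1]{DL} then obtained the following result, in which $(\Omega,\mu)$ is
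called separable if $L^2(\Omega)$ is. An application to Fourier multipliers can be found
in \cite{LZ}.

\begin{theorem}\label{Main}
Let $(\Omega,\mu)$ be a separable $\sigma$-finite measure space. For any
$\phi\in L^\infty(\Omega^2)$, the two conditions below are equivalent.
\begin{itemize}
\item[(i)] $\phi$ is a bounded Schur multiplier, and $T_\phi$ has a separable absolute
dilation.
\item[(ii)] For some normalized tracial von Neumann algebra $(N,\tau_N)$ with a
separable predual and some unitary $d\in L^\infty_\sigma(\Omega;N)$, we have
\begin{equation}\label{Form}
\phi(s,t)=\tau_N\bigl(d(s)^*d(t)\bigr)\qquad\hbox{for a.e. }(s,t)\in\Omega^2.
\end{equation}
\end{itemize}
\end{theorem}

The difficult implication is ``(i)$\,\Rightarrow\,$(ii)''. In \cite{DL}, the algebra $\M$
of the dilation is decomposed as a tensor product in two ways, and the decompositions are
related by a unitary $D$ between two Hilbert spaces. Slice maps are used to show that $D$
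is decomposable. Several lemmas then convert identities in normal tensor products into
identities between $w^*$-measurable functions of two variables, and a separability
argument brings the values of these functions back into a finite algebra. Chatzinikolaou,
Todorov and Turowska \cite[Theorem 2.3]{CTT} extended the characterization to bimodule
maps, working with matrix coordinates. Their proof keeps the two decompositions, the
unitary $D$ and the slice maps. The entries of their unitary need not lie in $N$, so a
further step is needed to reach (ii).

The proof given here uses none of these constructions, and takes place in $L^2(\M)$. We
may assume that $\mu$ is a probability measure. Let $e$ be the constant function $1$, let
$(h_i)_i$ be an orthonormal basis of $L^2(\Omega)$, and let $\theta_{f,g}$ be the rank
one operator $h\mapsto (h\,\vert\,g)f$. If $J$ and $U$ are the embedding and the
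automorphism of the dilation, we set
$$
w(t)=\sum_i h_i(t)\,UJ(\theta_{e,h_i})\,J(\theta_{e,e}).
$$
A single trace computation gives $\phi(s,t)=\tau(w(s)^*w(t))$. Together with Parseval's
identity, it also shows that the $w(t)$ are partial isometries which all have the same
initial projection and the same final projection. Hence $d(t)=w(t_0)^*w(t)$ satisfies
(ii).

The last normalization is taken from \cite{DL}, as is the use of a faithful trace to turn
a property of $\phi$ into an operator identity. The new points are the series $w$ and its
analysis in Lemmas \ref{Gram} and \ref{Kernel}. For ``(ii)$\,\Rightarrow\,$(i)'' we use
the same dilation as \cite{DL}, a tensor shift of the kind that goes back to K\"ummerer
\cite{Ku}. We verify it by a direct calculation, in place of the approximation arguments
that \cite{DL} imports from \cite{Du}.

For non separable measure spaces, \cite[Section 7]{DL} points out measurability
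obstacles to (\ref{Form}) and proves a substitute in terms of tensor products. An
orthogonal series has only countably many non zero terms, so these obstacles do not arise
here. This gives the following statement, which appears to be new.

\begin{theorem}\label{NonSep}
Let $(\Omega,\mu)$ be any $\sigma$-finite measure space and let
$\phi\in L^\infty(\Omega^2)$. Then $\phi$ is a bounded Schur multiplier with $T_\phi$
absolutely dilatable if and only if condition {\rm (ii)} of Theorem \ref{Main} holds.
\end{theorem}

Section \ref{SDef} contains the definitions and Section \ref{SPrep} two elementary
lemmas. Theorems \ref{Main} and \ref{NonSep} are proved in Sections \ref{SProof} and
\ref{SNonSep}, respectively. The proofs rely only on the textbook facts recalled along
the way.

\section{Dilations and Schur multipliers}\label{SDef}

A tracial von Neumann algebra is a pair $(\M,\tau)$, where $\tau$ is a normal semi-finite
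faithful trace on the von Neumann algebra $\M$. It is normalized if $\tau(1)=1$. We use
the spaces $L^1(\M)\simeq\M_*$ and $L^2(\M)$ of operators affiliated with $\M$, see
\cite{PX}. The second one is a Hilbert space for $(a\,\vert\,b)=\tau(b^*a)$, and
$\norm{b^*a}_1\leq\norm{a}_2\norm{b}_2$. If $a\in L^2(\M)$ and $a^*a$ is a projection,
then the polar decomposition shows that $a$ is a partial isometry belonging to $\M$.

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space with $\mu\neq 0$, and write $dt$
for $d\mu(t)$. Throughout, $H=L^2(\Omega)$ and $B(H)$ carries its usual trace $\tr$. We
let $S^1(H)$ and $S^2(H)$ denote the trace class and the Hilbert-Schmidt class.

\begin{definition}[{\cite[Definition 2.1]{DL}}]\label{Dil}
An absolute dilation of $T\colon B(H)\to B(H)$ consists of a tracial von Neumann algebra
$(\M,\tau)$, a normal unital trace preserving $*$-homomorphism $J\colon B(H)\to\M$ and a
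trace preserving $*$-automorphism $U$ of $\M$ such that
$$
T^k=\Edb U^kJ,\qquad k\geq 0.
$$
Here $\Edb\colon\M\to B(H)$ is the conditional expectation, that is, the normal map
defined by
\begin{equation}\label{CE}
\tr\bigl(\Edb(m)y\bigr)=\tau\bigl(mJ(y)\bigr),\qquad m\in\M,\ y\in S^1(H).
\end{equation}
The dilation is called separable if $\M$ has a separable predual.
\end{definition}

For $\varphi\in L^2(\Omega^2)$, let $S_\varphi\in S^2(H)$ be the operator with kernel
$\varphi$. Any $\phi\in L^\infty(\Omega^2)$ acts on $S^2(H)$ by
$T_\phi(S_\varphi)=S_{\phi\varphi}$, so that
\begin{equation}\label{Schur}
\bigl(T_\phi^k(S_\varphi)f\,\big\vert\,g\bigr)
=\int_{\Omega^2}\phi(s,t)^k\varphi(s,t)f(t)\overline{g(s)}\,dsdt,
\qquad f,g\in H,\ k\geq 0.
\end{equation}
One calls $\phi$ a bounded Schur multiplier if $T_\phi$ is bounded for the operator norm.
Then $T_\phi$ has a unique $w^*$-continuous extension to $B(H)$, for which we keep the
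same notation.

For $f,g\in H$, the operator $\theta_{f,g}\colon h\mapsto(h\,\vert\,g)f$ has kernel
$f(s)\overline{g(t)}$, and
\begin{equation}\label{Rank1}
\theta_{f,g}^*=\theta_{g,f},\qquad
\theta_{f,g}\theta_{f',g'}=(f'\,\vert\,g)\,\theta_{f,g'},\qquad
\tr(x\theta_{f,g})=(xf\,\vert\,g).
\end{equation}

Finally, let $N$ be a von Neumann algebra with a separable predual. A function
$d\colon\Omega\to N$ is $w^*$-measurable if $t\mapsto\langle d(t),\eta\rangle$ is
measurable for every $\eta\in N_*$. The essentially bounded ones, modulo equality almost
everywhere, form the algebra $L^\infty_\sigma(\Omega;N)$. Its operations are pointwise,
so $d$ is a unitary when $d(t)$ is a unitary for almost every $t$.

\section{Preparatory results}\label{SPrep}

We refer to \cite[Chapter II]{DU} for Bochner integration. We will use two facts from
there: a weakly measurable function with values in a separable Banach space is measurable
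(Pettis's theorem), and a Bochner integrable function whose integral over every
measurable set is zero vanishes almost everywhere.

Let $(h_i)_{i\in I}$ be an orthonormal basis of $H$. For any Hilbert space $K$, the space
$L^2(\Omega;K)$ is the Hilbertian tensor product of $H$ and $K$. Thus its elements are
the orthogonal sums
$$
F=\sum_{i\in I}h_i\otimes F_i,\qquad\hbox{where}\quad
\sum_{i\in I}\norm{F_i}^2<\infty,
$$
and the coefficients of $F$ are $F_i=\int_\Omega\overline{h_i(t)}F(t)\,dt$. When
$K=L^2(\M)$, Parseval's identity takes the following form.

\begin{lemma}\label{Parseval}
For any $F\in L^2(\Omega;L^2(\M))$, we have
$$
\int_\Omega F(t)^*F(t)\,dt=\sum_{i\in I}F_i^*F_i\qquad\hbox{in }L^1(\M).
$$
\end{lemma}

\begin{proof}
The sesquilinear map $(F,G)\mapsto\int_\Omega G(t)^*F(t)\,dt\in L^1(\M)$ is continuous,
by the inequality $\norm{b^*a}_1\leq\norm{a}_2\norm{b}_2$. It takes
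$(h_i\otimes a,h_j\otimes b)$ to $\delta_{ij}b^*a$. Apply it to the partial sums of the
expansion of $F$ and pass to the limit.
\end{proof}

\begin{lemma}\label{Proba}
It suffices to prove Theorems \ref{Main} and \ref{NonSep} for probability measures.
\end{lemma}

\begin{proof}
Choose a strictly positive $a\in H$ of norm $1$. The probability measure $\nu=a^2\mu$ has
the same null sets as $\mu$, and $h\mapsto h/a$ is a unitary from $L^2(\mu)$ onto
$L^2(\nu)$. Conjugation by this unitary divides kernels by $a(s)a(t)$, so it intertwines
the two versions of $T_\phi$. Hence no condition in the theorems changes when $\mu$ is
replaced by $\nu$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{SProof}

We assume from now on that $\mu(\Omega)=1$. The constant function $1$ is then a unit
vector of $H$, which we denote by $e$.

\subsection{Proof of ``(i)$\,\Rightarrow\,$(ii)''}\label{Nec}
Let $(\M,\tau,J,U)$ be an absolute dilation of $T_\phi$. Like $J$, the map $\rho=UJ$ is a
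normal unital trace preserving $*$-homomorphism. Since $T_\phi=\Edb\rho$, (\ref{CE})
gives
\begin{equation}\label{Step1}
\tau\bigl(\rho(x)J(y)\bigr)=\tr\bigl(T_\phi(x)y\bigr),
\qquad x\in B(H),\ y\in S^1(H).
\end{equation}
We set
$$
p=J(\theta_{e,e}),\qquad q=\rho(\theta_{e,e})
\qquad\hbox{and}\qquad
b(f,g)=\rho(\theta_{e,g})J(\theta_{f,e}),\quad f,g\in H.
$$
Then $p$ and $q$ are projections of trace $1$, and $b(f,g)\in q\M p$. In particular, $b$
is a bounded sesquilinear map into $L^2(\M)$.

\begin{lemma}\label{Gram}
Let $f,g,f',g'\in H$.
\begin{itemize}
\item[(1)] We have
$$
\tau\bigl(b(f',g')^*b(f,g)\bigr)
=\int_{\Omega^2}\phi(s,t)\,\overline{f'(s)}g'(s)\,f(t)\overline{g(t)}\,dsdt.
$$
\item[(2)] If $f\overline{g}=f'\overline{g'}$, then $b(f,g)=b(f',g')$.
\item[(3)] In $L^1(\M)$, we have $\sum_{i\in I}b(f,h_i)^*b(f,h_i)=\norm{f}^2p$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{Rank1}),
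\begin{equation}\label{Prod}
b(f',g')^*b(f,g)=J(\theta_{e,f'})\,\rho(\theta_{g',g})\,J(\theta_{f,e}).
\end{equation}
The trace of this product is $\tau(\rho(\theta_{g',g})J(\theta_{f,f'}))$, which equals
$(T_\phi(\theta_{g',g})f\,\vert\,f')$ by (\ref{Step1}). Thus (1) follows from
(\ref{Schur}).

If $f\overline{g}=f'\overline{g'}$, then (1) gives the same value to the four inner
products in the expansion of $\norm{b(f,g)-b(f',g')}_2^2$. This norm is therefore zero,
which proves (2).

Since $\sum_i\theta_{h_i,h_i}=1$ and $\rho$ is normal and unital, (\ref{Prod}) shows that
the partial sums in (3) increase to $J(\theta_{e,f}\theta_{f,e})=\norm{f}^2p$. They
converge in $L^1(\M)$ because $\tau$ is normal.
\end{proof}

Taking traces in (3), we find that $\sum_i\norm{b(e,h_i)}_2^2=1$. We may therefore define
\begin{equation}\label{Series}
w=\sum_{i\in I}h_i\otimes b(e,h_i)\ \in L^2(\Omega;L^2(\M)).
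\end{equation}
This function satisfies
\begin{equation}\label{Coef}
\int_\Omega\overline{g(t)}\,w(t)\,dt=b(e,g),\qquad g\in H,
\end{equation}
since both sides are continuous and conjugate linear in $g$, and they agree on the $h_i$.

\begin{lemma}\label{Kernel}
The function $w$ has the following properties.
\begin{itemize}
\item[(1)] For almost every $(s,t)$, we have $\phi(s,t)=\tau(w(s)^*w(t))$.
\item[(2)] For almost every $t$, the operator $w(t)$ belongs to $\M$, with
$w(t)^*w(t)=p$ and $w(t)w(t)^*=q$.
\end{itemize}
\end{lemma}

\begin{proof}
By (\ref{Coef}) and Lemma \ref{Gram} (1), for all $g,g'\in H$ we have
\begin{align*}
\int_{\Omega^2}\tau\bigl(w(s)^*w(t)\bigr)g'(s)\overline{g(t)}\,dsdt
&=\tau\bigl(b(e,g')^*b(e,g)\bigr)\\
&=\int_{\Omega^2}\phi(s,t)g'(s)\overline{g(t)}\,dsdt.
\end{align*}
The two functions compared in (1) belong to $L^2(\Omega^2)$, so they are equal almost
everywhere.

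Let $A\subset\Omega$ be a measurable set, with indicator function $\chi_A$. By
(\ref{Coef}) and Lemma \ref{Gram} (2), the coefficients of $\chi_Aw$ are
$b(e,\chi_Ah_i)=b(\chi_A,h_i)$. Hence Lemma \ref{Parseval} and Lemma \ref{Gram} (3) yield
$$
\int_A w(t)^*w(t)\,dt=\sum_{i\in I}b(\chi_A,h_i)^*b(\chi_A,h_i)=\mu(A)\,p.
$$
As $A$ is arbitrary, $w(t)^*w(t)=p$ almost everywhere, and then $w(t)$ is a partial
isometry of $\M$. Moreover (\ref{Series}) shows that $qw(t)=w(t)$ almost everywhere, so
that $w(t)w(t)^*\leq q$. These two projections both have trace $1$, hence they are equal.
\end{proof}

After a modification of $w$ on a null set, Lemma \ref{Kernel} (2) holds for every $t$.
Fix $t_0\in\Omega$ and set
$$
v=w(t_0),\qquad N=p\M p,\qquad\tau_N=\tau\vert_N,\qquad d(t)=v^*w(t).
$$
Then $(N,\tau_N)$ is normalized, and each $d(t)$ is a unitary of $N$. Since $vv^*=q$, we
have $d(s)^*d(t)=w(s)^*w(t)$, so Lemma \ref{Kernel} (1) gives (\ref{Form}). For $a\in N$,
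the function $t\mapsto\tau(d(t)a)=(w(t)\,\vert\,va^*)$ is measurable. As $N$ is dense in
$L^1(N)$, it follows that $d$ is $w^*$-measurable. Finally, if the predual of $\M$ is
separable, then so is that of $N$. This proves (ii).

\subsection{Proof of ``(ii)$\,\Rightarrow\,$(i)''}\label{Suf}
Let $(N,\tau_N)$ and $d$ be as in (ii). We may assume that every $d(t)$ is a unitary. Let
$(P,\tau_P)$ be the tensor product of copies of $(N,\tau_N)$ indexed by $\Zdb$, see
\cite[Section XIV.1]{Tak3}. This is a normalized tracial von Neumann algebra, acting by
left multiplication on the separable Hilbert space $K=L^2(P)$. Let $\iota_j\colon N\to P$
be the embedding in position $j$. The shift $\sigma$ is the trace preserving automorphism
of $P$ such that $\sigma\iota_j=\iota_{j+1}$. It extends to a unitary $S$ of $K$, and
$SaS^*=\sigma(a)$ for all $a\in P$.

Set $u_0(t)=1$ and $u_k(t)=\iota_{k-1}(d(t))\cdots\iota_0(d(t))$ for $k\geq 1$. Since
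$\tau_P$ is the product trace, (\ref{Form}) implies that
\begin{equation}\label{Power}
\tau_P\bigl(u_k(s)^*u_k(t)\bigr)=\phi(s,t)^k
\qquad\hbox{for a.e. }(s,t)\in\Omega^2.
\end{equation}

We let $\M=B(H)\overline{\otimes}P$ act on $L^2(\Omega;K)$, and we equip it with the
trace $\tr\overline{\otimes}\tau_P$. Recall that $\M$ is the commutant of $1\otimes P'$,
see \cite[Section IV.1]{Tak}. For $\xi\in K$, the functions
$t\mapsto\iota_j(d(t))\xi$ and $t\mapsto\iota_j(d(t))^*\xi$ are measurable, by Pettis's
theorem. Hence
$$
(D_kF)(t)=u_k(t)F(t)
$$
defines a unitary $D_k$ of $L^2(\Omega;K)$. It commutes with $1\otimes P'$, so
$D_k\in\M$.

Let $\Sigma={\rm id}\,\overline{\otimes}\,\sigma$, which is the conjugation by
$1\otimes S$ on $\M$, and define
$$
J(x)=x\otimes 1\quad(x\in B(H)),\qquad\qquad
U(m)=D_1^*\,\Sigma(m)\,D_1\quad(m\in\M).
$$
Then $J$ is a normal unital $*$-homomorphism, $U$ is a $*$-automorphism, and both preserve
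the trace. We have $\Sigma J=J$. We also have $\Sigma(D_k)D_1=D_{k+1}$, because
$\sigma(u_k(t))u_1(t)=u_{k+1}(t)$. By induction,
$$
U^kJ(x)=D_k^*(x\otimes 1)D_k,\qquad k\geq 0.
$$

Let $V\colon H\to L^2(\Omega;K)$ be the isometry $f\mapsto f\otimes 1$. Then
$\Edb(m)=V^*mV$, since both sides are normal in $m$ and equal $\tau_P(a)x$ when
$m=x\otimes a$. Now $D_kVf$ is the function $t\mapsto f(t)u_k(t)$. Thus for
$\varphi\in L^2(\Omega^2)$ and $f,g\in H$,
\begin{align*}
\bigl(\Edb U^kJ(S_\varphi)f\,\big\vert\,g\bigr)
&=\bigl((S_\varphi\otimes 1)D_kVf\,\big\vert\,D_kVg\bigr)\\
&=\int_{\Omega^2}\tau_P\bigl(u_k(s)^*u_k(t)\bigr)\varphi(s,t)f(t)\overline{g(s)}\,dsdt.
\end{align*}
By (\ref{Power}) and (\ref{Schur}), this means that $\Edb U^kJ=T_\phi^k$ on $S^2(H)$. The
case $k=1$ shows that $\phi$ is a bounded Schur multiplier. By $w^*$-continuity, the
equality then holds on $B(H)$ for all $k\geq 0$. Finally, if $H$ is separable, then $\M$
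acts on a separable Hilbert space and so has a separable predual. This proves (i), and
completes the proof of Theorem \ref{Main}.

\begin{remark}
The series (\ref{Series}) is best understood on the dilation just constructed. There,
a direct calculation gives
$$
b(f,g)=D_1^*\Bigl(\theta_{e,e}\otimes\int_\Omega f(t)\overline{g(t)}u_1(t)\,dt\Bigr),
\qquad\hbox{hence}\qquad
w(t)=D_1^*\bigl(\theta_{e,e}\otimes\iota_0(d(t))\bigr).
$$
So $w$ recovers $d$ up to a constant left factor, which disappears from $w(t_0)^*w(t)$.
\end{remark}

\section{The non separable case}\label{SNonSep}

In each of Subsections \ref{Nec} and \ref{Suf}, the separability of $H$ or of $\M_*$
served only in the last step, to obtain a separable predual. Theorem \ref{NonSep}
therefore needs just one more observation.

\begin{proof}[Proof of Theorem \ref{NonSep}]
If (ii) holds, then Subsection \ref{Suf} provides an absolute dilation of $T_\phi$.
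Conversely, suppose that $T_\phi$ is absolutely dilatable. Subsection \ref{Nec} provides
a normalized $(N,\tau_N)$ and a function $d$ with unitary values which satisfies
(\ref{Form}). By (\ref{Series}),
$$
d=\sum_{i\in I}h_i\otimes a_i\quad\hbox{in }L^2(\Omega;L^2(N)),
\qquad\hbox{where}\quad a_i=v^*b(e,h_i)\in N.
$$
Only countably many $a_i$ are non zero. Let $N_0$ be the unital von Neumann subalgebra of
$N$ that they generate. Then $L^2(N_0)$ is separable, so $N_0$ has a separable predual,
and $d(t)\in L^2(N_0)$ for almost every $t$. The orthogonal projection from $L^2(N)$ onto
$L^2(N_0)$ extends the trace preserving conditional expectation $N\to N_0$, see
\cite[Proposition V.2.36]{Tak}. Hence $N\cap L^2(N_0)=N_0$, and $d(t)\in N_0$ almost
everywhere. As in Subsection \ref{Nec}, $d$ is $w^*$-measurable as a function into $N_0$.
Thus (ii) holds with $N_0$ in place of $N$.
\end{proof}

\begin{remark}
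When $(\Omega,\mu)$ is separable, Theorems \ref{Main} and \ref{NonSep} together show that
an absolutely dilatable Schur multiplier always has a separable absolute dilation. For
$B(\ell^2)$, this is contained in \cite[Corollary 7.2]{DL}.
\end{remark}

\end{document}
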